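\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\E}{{\cal E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\let\phi=\varphi

\begin{document}

\title{\bf Hochschild cohomology and characteristic classes\\ at a fixed value of Planck's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the Hochschild cohomology of the algebra of localized operators which quantizes a symplectic manifold of bounded geometry, Planck's constant being a small positive number. For simply connected manifolds of nonpositive curvature, and for nilpotent groups, it is the bounded de Rham cohomology, and invariant cochains give the cohomology of a compact quotient. The derivative of the product corresponds to the derivative of a characteristic class in bounded cohomology. In nonpositive curvature this class is a complete invariant for equivalence, even after $C^*$-completion. The quantization is therefore independent of $\hbar$, up to equivalence, exactly when the symplectic form has a bounded primitive.
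\end{abstract}

\section{Introduction}

The formal deformation quantization \cite{BFFLS} of a symplectic manifold $(M,\omega)$ is governed by de Rham cohomology. Star-products exist \cite{DL}, and they are classified by a characteristic class $[\omega]/\hbar+\cdots$ \cite{De,Fe,NT}. Weinstein and Xu \cite{WX} showed that the Hochschild cohomology of a star-product, with $\hbar$ inverted, is the de Rham cohomology of $M$. They also showed that the derivative of the product with respect to $\hbar$ represents the derivative of the characteristic class. This is the obstruction to a {\em quantum Liouville operator}, that is, an infinitesimal isomorphism which rescales $\hbar$. For later proofs and extensions of the first result, see \cite{Do,Ko}.

These theorems concern power series, while the question behind them concerns numbers: when are the quantizations at two values of $\hbar$ the same? The paper \cite{WX} closes with this question and its connection with E-theory \cite{CH}. There are reasons to doubt that the formal answer survives. On a compact manifold, quantization at a fixed $\hbar$ produces a matrix algebra, which has no higher cohomology. The cohomology of a smooth noncommutative torus depends on the Diophantine properties of $\hbar$ \cite{Co}.

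In this paper we show that the theory holds exactly, at every sufficiently small real $\hbar>0$, for a large class of contractible manifolds, provided that {\em bounded} forms are used. The class includes the universal covers of all compact symplectic manifolds with a compatible metric of nonpositive curvature. Our algebra $\A_\hbar$ consists of the operators on the quantum Hilbert space whose kernels decay rapidly away from the diagonal. It contains the Toeplitz operators, and on $\R^{2n}$ it is the algebra of functions with bounded derivatives under the convergent Moyal product.

We begin by constructing an isomorphism
$$\Phi:H^*(\A_\hbar,\A_\hbar)\longrightarrow H^*_b(M)$$
onto bounded de Rham cohomology (Theorem \ref{thm:derham}). The cochains are only required to be continuous, and there is no arithmetic condition on $\hbar$. The isomorphism comes from a computation valid on any prequantized manifold of bounded geometry (Theorem \ref{thm:general}). The main difficulty is that volumes may grow exponentially, while the kernels decay only faster than polynomials. We deal with it by a colouring argument.

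Next we show that $\Phi$ takes the derivative of the product to $-i$ times the derivative of the characteristic class (Theorem \ref{thm:derivative}). We then pass from infinitesimal to finite changes of $\hbar$, and prove that in nonpositive curvature two quantizations are equivalent if and only if their classes agree (Theorem \ref{thm:class}). In particular, independence of $\hbar$ is the same as Gromov's hyperbolicity condition $\omega=d(\mbox{bounded})$ \cite{Gr}. As in the formal theory, an equivalence is an isomorphism which does not move the phase space; we do not classify arbitrary isomorphisms. The final section contains examples. Among them are inequivalent quantizations whose classes agree to all orders in $\hbar$, and a non-formal version of an example of \cite{WX} on a compact Poisson manifold.

The closest non-formal work that we know is that of R\u adulescu \cite{Ra}. He studied the derivative cocycle of the equivariant Berezin product on the upper half plane, and related its vanishing to isomorphisms between von Neumann algebras. The use of the universal cover to let $\hbar$ vary continuously appears in \cite{NNP}. Related Hochschild groups have been studied for rapid decay group algebras \cite{JOR} and for uniform Roe $C^*$-algebras \cite{Lo}. Other borrowed ideas are credited where they are used.

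\section{Quantization at a fixed value of $\hbar$}

This section sets up the algebras and recalls the estimates that we need. The analytic background can be found in \cite{MM1,MM2,MM3}.

Let $(M,\omega)$ be connected and of dimension $2n$, with a compatible almost complex structure $J$. We always assume {\em bounded geometry}: the metric $\omega(\cdot,J\cdot)$ is complete, its injectivity radius is positive, and its curvature and $J$ are bounded with all their covariant derivatives. Put $\ell(x,y)=1+d(x,y)$, and fix $\mu>2$ such that balls of radius $r$ have volume at most $Ce^{(\mu-2)r}$. Let $\chi\geq0$ be a smooth cutoff function on $[0,\infty)$, equal to $1$ near $0$, and supported below both $1$ and the injectivity radius. We write $\Omega^*_b(M)$ for the complex forms which are bounded with all their covariant derivatives, and $H^*_b(M)$ for their cohomology.

Fix any $\kappa>0$. A 2-form will be called {\em admissible} if it can be written as
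$$B=\omega/\hbar+\beta,\qquad 0<\hbar<\hbar_0,$$
where $\beta\in\Omega^2_b(M)$ is real and closed and $\sup|\beta|\leq\kappa$. The small constant $\hbar_0$ depends only on $\kappa$ and the geometry, and is chosen below. The admissible forms make up a convex set.

Let $L$ be a hermitian line bundle with a connection of curvature $-iB$. The Clifford module $E=\Lambda^{0,*}T^*M$ has a grading operator $\eps$ and a Clifford connection. We denote Clifford multiplication by $\hat v$, so that $\hat v^2=-|v|^2$. Let $D$ be the Dirac operator on $E\otimes L$, and $P$ the orthogonal projection on its $L^2$ kernel. For sections of odd degree,
$$\|Ds\|^2\geq(2/\hbar-C)\|s\|^2$$
\cite{MM1,MM3}. This inequality comes from the Lichnerowicz formula and an integration by parts, so $C$ depends only on $\kappa$ and the geometry, and $1/\hbar$ need not be an integer. For small $\hbar_0$ it follows that $\ker D$ is even, and that the nonzero spectrum of $D$ satisfies
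\begin{equation}\label{eq:gap}
|\lambda|\geq\hbar^{-1/2}\geq4\mu .
\end{equation}

\begin{lem}\label{lem:decay}
The kernel of $P$ is smooth, and $|P(x,y)|\leq Ce^{-\mu d(x,y)}$. If $\hbar_0$ is small, there are unit vectors $k_x\in\ker D$, defined up to a phase and continuous in $x\in M$, such that $|k_x(y)|\leq Ce^{-\mu d(x,y)}$.
\end{lem}
\pf We use the Combes--Thomas argument; compare \cite{MM3}. If $f$ is a bounded real function with $|df|\leq\mu$, then $e^fDe^{-f}=D-\widehat{df}$. Hence
\begin{equation}\label{eq:CT}
\|e^f(\zeta-D)^{-1}e^{-f}\|\leq1/\mu\qquad\mbox{for }|\zeta|=2\mu .
\end{equation}
Integration over this circle bounds $e^fPe^{-f}$. Elliptic estimates in the two variables then give the pointwise bound.

Extend a unit vector of $L_x$ by radial parallel transport, and multiply it by $\chi(r)e^{-r^2/4\hbar}$, where $r=d(x,\cdot)$. This gives a section $s_x$ of $\Lambda^{0,0}\otimes L$. The Gaussian solves the flat Dirac equation with field $\omega_x/\hbar$, and in normal coordinates the errors are $O(1+r^2/\hbar)e^{-r^2/4\hbar}$. Thus $\|Ds_x\|\leq C\|s_x\|$, with $C$ depending only on $\kappa$ and the geometry. By (\ref{eq:gap}), $\|s_x-Ps_x\|\leq\frac12\|s_x\|$ for small $\hbar_0$. Take $k_x=Ps_x/\|Ps_x\|$. \qed

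\begin{defi}
Let $\B$ be the space of measurable kernels on $E\otimes L$ for which all the norms
$$\|a\|_N=\max\Big\{\sup_x\int|a(x,y)|\ell(x,y)^Ndy,\ \ \sup_y\int|a(x,y)|\ell(x,y)^Ndx\Big\}$$
are finite, the suprema being essential suprema. The quantization of $B$ is the algebra $\A=P\B P$.
\end{defi}

These norms are submultiplicative and dominate the operator norm, and $P\in\B$. So $\A$ is a Fr\'echet $*$-algebra with unit $P$. Its elements have continuous kernels, with $|a(x,y)|\leq C\|a\|_0$. It contains the Toeplitz operator $T_f=PfP$ of every bounded function. Since $DfP=\widehat{df}P$, Equation (\ref{eq:gap}) bounds $(1-P)fP$, and we get
\begin{equation}\label{eq:toeplitz}
\|T_fT_g-T_{fg}\|\leq C\hbar\,\sup|df|\,\sup|dg|
\end{equation}
with an absolute constant $C$. This is the beginning of the expansion which defines the Berezin--Toeplitz star-product \cite{MM2}.

\begin{defi}
A tempered contraction of $M$ is a smooth map $(y,x,t)\mapsto\gamma_y(x,t)$ from $M\times M\times[0,1]$ to $M$ such that
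\begin{enumerate}
\item $\gamma_y(x,0)=\gamma_y(y,t)=y$ and $\gamma_y(x,1)=x$;
\item $\partial_x\gamma$, $\partial_t\gamma$, and each of their covariant derivatives in $x$ are bounded by polynomials in $d(x,y)$.
\end{enumerate}
\end{defi}

A simply connected nilpotent Lie group with left invariant $\omega$ and $J$ has the tempered contraction $y\exp(t\log(y^{-1}x))$. Indeed, the group law is polynomial in exponential coordinates, and these coordinates grow polynomially with the distance. Our main examples are the {\em Hadamard manifolds}, that is, the simply connected ones of nonpositive sectional curvature.

\begin{lem}
On a Hadamard manifold of bounded geometry, the contraction along geodesics is tempered.
\end{lem}
\pf Let $W(t)$ be an iterated covariant derivative of $\gamma$ with respect to normal coordinates at $x$. Then $W(0)=0$, and $W(1)$ is bounded. Differentiating the geodesic equation gives $W''+R(W,\dot\gamma)\dot\gamma=f$. Here $f$ is a polynomial in the derivatives of $R$, in $\dot\gamma$, and in fields of lower order than $W$ and their first $t$-derivatives. Nonpositive curvature implies $|W|''\geq-|f|$ in the sense of distributions, so $|W|\leq|W(1)|+\sup|f|$. The equation then bounds $W''$, and interpolation bounds $W'$. As $|\dot\gamma|=d(x,y)$, induction on the order finishes the proof. \qed

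A tempered contraction gives homotopy operators on forms,
$$I_y\alpha=\int_0^1\iota_{\partial_t}\gamma_y^*\alpha\,dt .$$
We have $dI_y+I_yd=1$ in positive degree, and $I_ydf=f-f(y)$ for functions. In this situation every admissible $B$ can be quantized, by taking $L$ trivial with connection $d-i\theta$, where $d\theta=B$. If a group $G$ of diffeomorphisms preserves $\omega$, $J$, $B$ and $\gamma$, its elements lift to automorphisms of $L$ and its connection, uniquely up to constant phases. So $G$ acts on $\A$.

\begin{defi}
Suppose that $M$ has a tempered contraction. The characteristic class of $\A$ is
$$cl(\A)=[B]\in H^2_b(M).$$
Two quantizations $\A_0$ and $\A_1$ are equivalent if there is $U\in\B$ with $U^*U=P_0$ and $UU^*=P_1$. They are $C^*$-equivalent if there is such a $U$ in the operator norm closure of $\B$.
\end{defi}

These notions do not depend on the primitives $\theta$. An equivalence gives a $*$-isomorphism $a\mapsto UaU^*$, and a $C^*$-equivalence gives an isomorphism of the norm closures. The decay of $U$ replaces the locality of an equivalence between star-products. We have left out of $cl(\A)$ the usual contribution of the canonical bundle, since it affects neither differences nor derivatives.

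\section{Hochschild cohomology}

Let $C^p(\A,\A)$ be the space of all continuous $p$-linear maps $\A^p\to\A$. The Hochschild coboundary is $b=\sum_{i=0}^{p+1}(-1)^id^i$. Here $d^0$ multiplies on the left by the first argument, $d^{p+1}$ multiplies on the right by the last, and the other $d^i$ multiply the arguments in positions $i$ and $i+1$. We denote the cohomology by $H^*(\A,\A)$, and that of the $G$-invariant cochains by $H^*_G(\A,\A)$.

A continuous function $\phi(x_0,\dots,x_p)$ on $M^{p+1}$ is {\em tempered} if it is bounded by a polynomial in $\diam\{x_0,\dots,x_p\}$. These functions form a complex ${\cal T}^*$ under
$$\delta\phi(x_0,\dots,x_{p+1})=\sum_i(-1)^i\phi(x_0,\dots,x_{i-1},x_{i+1},\dots,x_{p+1}).$$
Following the use of Alexander--Spanier cochains in \cite{CM,Ro}, we define $\Psi\phi(a_1,\dots,a_p)=PaP$, where
$$a(x_0,x_p)=\int\phi(x_0,\dots,x_p)\,a_1(x_0,x_1)\cdots a_p(x_{p-1},x_p)\,dx_1\cdots dx_{p-1}.$$
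For $p=0$ we put $\Psi\phi=T_\phi$. Since $|\phi|\leq C\prod\ell(x_{i-1},x_i)^m$ for some $m$, the cochain $\Psi\phi$ is continuous. Since $a_i=Pa_iP$, we have $b\Psi=\Psi\delta$.

\begin{thm}\label{thm:general}
For any $M$ of bounded geometry and any line bundle whose curvature is $-iB$ with $B$ admissible, the map $\Psi:{\cal T}^*\to C^*(\A,\A)$ is a homotopy equivalence.
\end{thm}

\begin{thm}\label{thm:derham}
If $M$ has a tempered contraction, then for every admissible $B$ there is an isomorphism
$$\Phi:H^*(\A,\A)\longrightarrow H^*_b(M).$$
If $G$ preserves $\omega$, $J$, $B$ and $\gamma$, then likewise $H^*_G(\A,\A)\cong H^*(\Omega_b(M)^G)$.
\end{thm}

We shall write down a homotopy inverse for $\Psi$. Let $e_{xy}=|k_x\rangle\langle k_y|$, and for $c\in C^p(\A,\A)$ put
$$Sc(x_0,\dots,x_p)=\langle k_{x_0},\,c(e_{x_0x_1},\dots,e_{x_{p-1}x_p})\,k_{x_p}\rangle .$$
For $p=0$ this is Berezin's covariant symbol. The phases of the $k_x$ cancel, here and in all the formulas below. The function $Sc$ is tempered because $\|e_{xy}\|_N\leq C_N\ell(x,y)^N$, and $Sb=\delta S$ because $e_{xy}e_{yz}=e_{xz}$.

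\begin{pro}\label{pro:one}
$S\Psi$ is homotopic to the identity.
\end{pro}
\pf Let $\nu_x$ be the probability measure $|k_x(y)|^2dy$. Substitution gives
$$S\Psi\phi(x_0,\dots,x_p)=\int\phi(y_0,\dots,y_p)\,d\nu_{x_0}(y_0)\cdots d\nu_{x_p}(y_p).$$
A homotopy from this average to the identity is the prism operator, which sends $\phi$ to
$$\sum_{j=0}^{p-1}(-1)^j\int\phi(y_0,\dots,y_j,x_j,\dots,x_{p-1})\,d\nu_{x_0}(y_0)\cdots d\nu_{x_j}(y_j).$$
This function is tempered by Lemma \ref{lem:decay}. \qed

For the other composition we need a resolution of the identity. For a unit vector $\xi\in(E\otimes L)_x$, let $p_\xi=P(\cdot,x)\xi$. With the natural measure on the unit sphere bundle, suitably normalized, $\int|p_\xi\rangle\langle p_\xi|\,d\xi=P$. Put $u_\xi=|p_\xi\rangle\langle k_x|$ and $v_\xi=u_\xi^*$. If $\xi$ and $\eta$ lie over $x$ and $y$, and $a\in\A$, then
\begin{equation}\label{eq:uv}
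\int u_\xi v_\xi\,d\xi=P,\qquad v_\xi au_\eta=\langle\xi,a(x,y)\eta\rangle\,e_{xy}.
\end{equation}
The first integral converges pointwise as an integral of kernels. When $M$ is not compact, it does not converge in $\A$.

For $c\in C^{p+1}(\A,\A)$ and $0\leq j\leq p$, define
\begin{equation}\label{eq:h}
h_jc(a_1,\dots,a_p)=\int u_0\,c(v_0a_1u_1,\dots,v_{j-1}a_ju_j,\,v_j,\,a_{j+1},\dots,a_p)\,d\xi_0\cdots d\xi_j,
\end{equation}
where $u_i=u_{\xi_i}$, $v_i=v_{\xi_i}$, and $\xi_i$ lies over $x_i$. With a finite sum in place of the integral, this is the usual homotopy for Morita invariance \cite[\S1.2]{Lod}. By (\ref{eq:uv}), the kernel of the integrand at $(y,z)$ is at most
\begin{equation}\label{eq:dominate}
Ce^{-\mu d(y,x_0)}\prod_{i=1}^j|a_i(x_{i-1},x_i)|\,\ell(x_{i-1},x_i)^r
\end{equation}
for some $r$. So (\ref{eq:h}) converges absolutely to a bounded kernel, which is unchanged by multiplication by $P$ on either side.

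The issue is whether this kernel belongs to $\B$. It is settled by the next lemma, in which random signs play the role of the averaging over unitaries in \cite{JKR}. Call $|s\rangle\langle s'|$ an {\em elementary operator on} $X\subset M$ if each of $s$ and $s'$ is, up to a phase, a vector $k_x$ or $p_\xi$ with base point in $X$.

\begin{lem}\label{lem:colour}
Let $F:\A^m\to\A$ be multilinear, with $\|F(b_1,\dots,b_m)\|_N\leq A\prod\|b_i\|_r$. For each $\sigma$ in a finite set, let $w_\sigma$ be a complex number, $X_\sigma$ a set of at most $m$ points, and $b_1^\sigma,\dots,b_m^\sigma$ elementary operators on $X_\sigma$. Suppose that for every $x\in M$,
$$\sum_{\sigma:\ d(x,X_\sigma)\leq1}|w_\sigma|\,(1+\diam X_\sigma)^{mr+2}\leq W.$$
Then $\|\sum w_\sigma F(b_1^\sigma,\dots,b_m^\sigma)\|_N\leq CAW$, where $C$ depends only on $m$, $r$ and the quantization.
\end{lem}
\pf Absorb the phase of $w_\sigma$ in $b_1^\sigma$. After approximating the weights from below by rational numbers and repeating indices, we may assume that every $w_\sigma$ equals $1/q$.

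Fix an integer $R\geq1$, and consider the indices with $R-1\leq\diam X_\sigma<R$. Say that two of them are adjacent if $d(X_\sigma,X_{\sigma'})\leq1$. Each index is adjacent to at most $mqWR^{-mr-2}$ indices, itself included. By greedy colouring, we can divide the indices into at most that many classes, so that distinct members of a class are not adjacent.

Let $\Sigma$ be one class. For $\sigma\in\Sigma$ and $i<m$ choose independent random signs $z_i^\sigma$, and put $z_m^\sigma=\prod_{i<m}z_i^\sigma$. The expectation of $z_1^{\sigma_1}\cdots z_m^{\sigma_m}$ is $1$ if all the $\sigma_i$ coincide, and $0$ otherwise. Hence
$$\sum_{\sigma\in\Sigma}F(b_1^\sigma,\dots,b_m^\sigma)={\mathbb E}\,F\Big(\sum_{\sigma\in\Sigma}z_1^\sigma b_1^\sigma,\ \dots,\ \sum_{\sigma\in\Sigma}z_m^\sigma b_m^\sigma\Big).$$
The kernel of each argument on the right is at most
$$C\sum_{\sigma\in\Sigma}e^{-\mu d(y,x_\sigma)}e^{-\mu d(x'_\sigma,z)},$$
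where $d(x_\sigma,x'_\sigma)<R$ and both families of points are $1$-separated. By bounded geometry and the choice of $\mu$, the argument has norm $\|\cdot\|_r$ at most $CR^r$. A class therefore contributes at most $CAR^{mr}/q$ to the weighted sum, and all the classes together contribute at most $CAWR^{-2}$. Now sum over $R$. \qed

\begin{pro}\label{pro:two}
Each $h_jc$ is a continuous cochain, and $h=\sum(-1)^jh_j$ satisfies $bh+hb=1-\Psi S$.
\end{pro}
\pf Restrict the integral (\ref{eq:h}) to a compact set. It is then a limit in $\A$ of Riemann sums. To these we apply Lemma \ref{lem:colour}, with $m=j+2$ and
$$F(b_0,\dots,b_{j+1})=b_0\,c(b_1,\dots,b_{j+1},a_{j+1},\dots,a_p).$$
For each $N$ there is an $r$ for which we may take $A=C\prod_{i>j}\|a_i\|_r$. The elementary operators are $u_0,e_{x_0x_1},\dots,e_{x_{j-1}x_j},v_j$, on the set $\{x_0,\dots,x_j\}$. The weights are the integrals over small cells of
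$$\prod_{i=1}^j\langle\xi_{i-1},a_i(x_{i-1},x_i)\xi_i\rangle .$$
To estimate $W$, confine one of the $x_i$ to a ball of radius $2$, and integrate out the other variables, starting from the two ends. This uses both halves of the norms, and gives $W\leq C\prod_{i\leq j}\|a_i\|_{mr+2}$. The bound does not depend on the compact set. By Fatou's lemma,
$$\|h_jc(a_1,\dots,a_p)\|_N\leq C\prod_{i=1}^p\|a_i\|_{mr+2}.$$

Next, the integral $\int v_\xi au_\eta v_\eta\,d\eta=v_\xi a$ converges absolutely in every norm of $\A$, by (\ref{eq:uv}). It may therefore be taken inside a continuous cochain. Using this fact, and Fubini's theorem with the bound (\ref{eq:dominate}), we obtain the following identities on $C^p(\A,\A)$:
\begin{gather*}
h_0d^0=1,\qquad h_pd^{p+1}=\Psi S,\qquad h_jd^{j+1}=h_{j+1}d^{j+1}\quad(j<p),\\
h_jd^i=d^ih_{j-1}\quad(i<j),\qquad h_jd^i=d^{i-1}h_j\quad(i>j+1).
\end{gather*}
In $hb$, the terms with $i=j$ and $i=j+1$ telescope to $1-\Psi S$, and the remaining terms add up to $-bh$. \qed

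Propositions \ref{pro:one} and \ref{pro:two} prove Theorem \ref{thm:general}.

To reach differential forms we use Weil's double complex argument \cite{We}, as is done in \cite{WX}. Assume that $M$ has a tempered contraction. Let $C^{p,q}$ consist of the $q$-forms $\alpha(x_0,\dots,x_p)$ on $M$, depending on $p+1$ points, such that each covariant derivative at $x$ is continuous in all the variables and is bounded by a polynomial in $\diam\{x,x_0,\dots,x_p\}$. The operators $\delta$ and $d$ commute, and the total differential is $\delta+(-1)^pd$.

\begin{lem}\label{lem:double}
The following sequences are exact:
\begin{gather*}
0\to\Omega^q_b(M)\to C^{0,q}\xrightarrow{\ \delta\ }C^{1,q}\to\cdots,\\
0\to{\cal T}^p\to C^{p,0}\xrightarrow{\ d\ }C^{p,1}\to\cdots.
\end{gather*}
\end{lem}
\pf Let $\rho(x,y)$ be $\chi(d(x,y))$ divided by its integral over $y$. All its derivatives are bounded. The first sequence is contracted by the operator which sends $\alpha$ to the form whose value at $x$ is $\int\rho(x,y)\,\alpha(y,x_0,\dots,x_{p-1})(x)\,dy$. The second is contracted by $I_{x_0}$, together with evaluation at $x=x_0$ when $q=0$. The operator $I_{x_0}$ preserves the growth conditions because $\gamma$ is tempered. \qed

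\noindent{\bf Proof of Theorem \ref{thm:derham}.} By Lemma \ref{lem:double}, the inclusions of ${\cal T}^*$ and $\Omega^*_b(M)$ in the total complex induce isomorphisms in cohomology. Define $\Phi$ to be $S$ followed by the resulting isomorphism $H^*({\cal T})\cong H^*_b(M)$. All our maps and homotopies commute with $G$, so the same proof applies to the invariant subcomplexes. \qed

\noindent{\bf Remark.} Some hypothesis on the topology of $M$ is needed in Theorem \ref{thm:derham}. For compact $M$ the complex ${\cal T}^*$ has no higher cohomology, in agreement with the fact that $\A$ is then a matrix algebra.

\section{Derivative of the product}

From now on $M$ has a tempered contraction. Let $B_t$ be a smooth path in $\Omega^2_b(M)$ consisting of admissible forms, with quantizations $\A_t$. The main example is $B_\hbar=\omega/\hbar$. Choose a smooth family of real primitives $\theta_t$, and put
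$$\phi_t(x,y)=(I_y\theta_t)(x).$$
Then $e^{i\phi_t(x,y)}$ is parallel transport in $L$ from $y$ to $x$ along $\gamma$. For $a_t\in\A_t$, the kernel
$$\tilde a_t(x,y)=e^{-i\phi_t(x,y)}a_t(x,y)$$
is therefore independent of $\theta_t$. We call the family $a_t$ {\em differentiable} if $\tilde a_t$ is a $C^1$ path in $\B$, and we set
$$\nabla_ta=P_t\Big(e^{i\phi_t}\frac{d\tilde a_t}{dt}\Big)P_t .$$
This operator takes the place of $d/d\hbar$ on formal symbols. The {\em derivative of the product} is
$$c(a,a')=\nabla_t(aa')-(\nabla_ta)a'-a\nabla_ta' .$$

\begin{thm}\label{thm:derivative}
The differentiable families form an algebra which contains the Toeplitz families $P_tfP_t$, and every element of $\A_t$ extends to such a family. For each $t$, $c$ is a continuous Hochschild 2-cocycle on $\A_t$, and
$$\Phi[c]=-i\,\frac{d}{dt}\,cl(\A_t),$$
where the derivative on the right means $[\dot B_t]$. The same formula holds in invariant cohomology.
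\end{thm}

The proof rests on two lemmas.

\begin{lem}\label{lem:flux}
Let $\beta=d\alpha\in\Omega^2_b(M)$, where $\alpha$ is any smooth 1-form, and let $\phi(x,y)=(I_y\alpha)(x)$. Then $\delta\phi$ depends only on $\beta$, and is bounded by $\sup|\beta|$ times a fixed polynomial in the diameter. Moreover $\Phi[\Psi\delta\phi]=-[\beta]$.
\end{lem}
\pf Define $\eta\in C^{0,1}$ by $\eta(x_0)=I_{x_0}\beta$, so that $d\eta=\beta$. Put $\psi(x_0,x_1)(x)=\delta\phi(x,x_0,x_1)$. Since $d\phi(\cdot,y)=\alpha-I_y\beta$, we have $d\psi=\delta\eta$. Also $\psi$ vanishes at $x=x_0$. Hence $\psi=I_{x_0}\delta\eta$, which gives the first assertion and shows that $\psi\in C^{1,0}$.

The identity $\delta\delta\phi=0$ says that $\delta\psi$ equals $\delta\phi(x_0,x_1,x_2)$, independently of $x$. So the total differential of $\eta+\psi$ is
$$(\delta\eta+\beta)+(\delta\phi-\delta\eta)=\beta+\delta\phi ,$$
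and the classes of $\delta\phi$ and $-\beta$ agree. \qed

In particular, if $\beta$ has a smooth primitive which is merely bounded, then $\phi$ is tempered, and so $[\beta]=0$ in $H^2_b(M)$.

\begin{lem}\label{lem:smooth}
$\tilde P_t$ is a smooth path in $\B$.
\end{lem}
\pf The idea is that of gauge invariant magnetic perturbation theory \cite{Ne}. Let $t$ range over a compact interval. Fix $y$, and conjugate by $e^{-i\phi_t(\cdot,y)}$. This replaces $\theta_t$ by $I_yB_t$. Write $D^y_t$ and $P^y_t$ for the resulting operators. Since $\phi_t(y,y)=0$, we have $\tilde P_t(x,y)=P^y_t(x,y)$.

Let $L^2_a$ be the space of sections $s$ with $e^{ad(y,\cdot)}s\in L^2$. By (\ref{eq:CT}), the resolvents $(\zeta-D_t^y)^{-1}$ with $|\zeta|=2\mu$ are uniformly bounded on $L^2_a$ for $0\leq a\leq\mu$. All derivatives of $I_yB_t$ in $x$ and $t$ are bounded by polynomials in $d(x,y)$. So the $t$-derivatives of $D^y_t$ map $L^2_a$ to $L^2_{a'}$ for any $a'<a$, with bounds independent of $y$. The resolvent identity now shows that $P^y_t:L^2_\mu\to L^2_{\mu-1/2}$ is smooth in $t$, with each derivative bounded independently of $y$.

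The kernel of $P^y_t$ satisfies a Dirac equation in each variable. Differentiate these equations in $t$, move the terms containing $I_yB_t$ to the right side, and apply interior elliptic estimates repeatedly on the product of the unit balls about $x$ and $y$. The constants are polynomial in $d(x,y)$. We obtain
$$|\partial_t^j\tilde P_t(x,y)|\leq C_je^{-(\mu-1)d(x,y)}$$
for all $j$, which proves the lemma. \qed

\noindent{\bf Proof of Theorem \ref{thm:derivative}.} The product is given by
$$\widetilde{aa'}(x,z)=\int e^{i\delta\phi_t(x,y,z)}\,\tilde a(x,y)\,\tilde a'(y,z)\,dy .$$
By Lemma \ref{lem:flux}, the $t$-derivatives of $\delta\phi_t$ are tempered, locally uniformly in $t$. So this formula takes pairs of $C^1$ paths in $\B$ to $C^1$ paths. Together with Lemma \ref{lem:smooth}, this shows that $P_t(fP_t)$ is differentiable. For $a\in\A_{t_0}$, so is the extension $P_t(e^{i(\phi_t-\phi_{t_0})}a)P_t$.

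Now differentiate the formula, multiply by $e^{i\phi_t}$, and compress by $P_t$. Because $a=P_ta P_t$ and $a'=P_ta'P_t$, the terms containing the derivatives of $\tilde a$ and $\tilde a'$ become $(\nabla_ta)a'$ and $a\nabla_ta'$. What remains is
\begin{equation}\label{eq:c}
c=i\Psi(\delta\dot\phi_t).
\end{equation}
Apply Lemma \ref{lem:flux} with $\alpha=\dot\theta_t$. If $G$ preserves every $B_t$, then the cochains $\eta$ and $\psi$ in its proof are invariant, which gives the last statement. \qed

Take $t=\hbar$. In analogy with \cite{WX}, a {\em quantum Liouville operator} at a given value of $\hbar$ is a continuous linear operator $X$ on $\A_\hbar$ such that $\hbar\nabla_\hbar+X$ satisfies the Leibniz rule at that value. This means that $bX=\hbar c$.

\begin{cor}\label{cor:liouville}
$\A_\hbar$ has a quantum Liouville operator if and only if $dB_\hbar/d\hbar$ has a bounded primitive.
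\end{cor}

\noindent{\bf Remark.} Suppose that $B=\omega/\hbar+\beta$ with $\sup|\beta|<\kappa$. Then every real closed form in $\Omega^2_b(M)$ occurs as $\dot B$. Hence $H^2(\A,\A)$ is spanned by the derivatives of actual families of operator algebras.

\section{Equivalence of quantizations}

We now compare quantizations which are a finite distance apart.

\begin{thm}\label{thm:class}
Let $M$ be a Hadamard manifold of bounded geometry, and let $\A_0$ and $\A_1$ be the quantizations of admissible forms $B_0$ and $B_1$. The following are equivalent:
\begin{enumerate}
\item $cl(\A_0)=cl(\A_1)$;
\item $\A_0$ and $\A_1$ are equivalent;
\item $\A_0$ and $\A_1$ are $C^*$-equivalent.
\end{enumerate}
\end{thm}

The implication from (1) to (2) needs only a tempered contraction.

\begin{pro}\label{pro:kato}
Let $\theta_t=\theta_0+t\alpha$, where $\alpha\in\Omega^1_b(M)$ is real and the forms $d\theta_t$ are admissible. Then there is a smooth path $U_t$ in $\B$ of equivalences from $\A_0$ to $\A_t$.
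\end{pro}
\pf Here $\dot\phi_t$ is tempered. By Lemma \ref{lem:smooth}, $P_t$ itself is a smooth path in $\B$. Solve Kato's transport equation
$$\dot W_t=[\dot P_t,P_t]W_t,\qquad W_0=1,$$
in $\B$ with a unit adjoined. The iteration series converges in every norm, since the norms are submultiplicative. The coefficient is skew-adjoint, so $W_t$ is unitary. From $\dot P=\dot PP+P\dot P$ one finds that $W_t^*P_tW_t$ is constant. Take $U_t=W_tP_0$. \qed

The families $a_t=U_taU_t^*$ satisfy $P_t\dot a_tP_t=0$, that is, $(\nabla_t+i\Psi\dot\phi_t)a_t=0$. In view of (\ref{eq:c}), these isomorphisms are obtained by integrating a primitive of the cocycle $c$.

For the converse we must recover $[B]$ from the projection $P$. We shall confine the particle near a point $x$ by a potential, and examine the ground state as $x$ varies. The potential is the one used by Gromov and Lawson \cite{GL} and in the dual Dirac method; see also \cite{CGM}.

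Suppose that $M$ is Hadamard and that $U$ is a $C^*$-equivalence. Choose $V\in P_1\B P_0$ with $\|V-U\|<1/2$. On ${\cal H}=L^2(E\otimes L_0)\oplus L^2(E\otimes L_1)$, the self-adjoint operators
$$Q_t=\begin{pmatrix}D_0&tV^*\\ tV&-D_1\end{pmatrix},\qquad 0\leq t\leq1,$$
anticommute with $\eps'=\eps\oplus(-\eps)$. With $U$ in place of $V$, the square of $Q_1$ would be $(D_0^2+P_0)\oplus(D_1^2+P_1)\geq1$. Hence $Q_1^2\geq1/4$.

The Hilbert spaces $\E_x={\rm Hom}(E_x,{\cal H})$ form a bundle over $M$. It has a connection coming from $E$, with curvature $R^\E$, and a parallel grading $\Gamma T=\eps'T\eps$. Define
$$(m_xT)(y)=\eps'\,T(y)\,\eps\hat v,\qquad v=\exp_x^{-1}y .$$
This operator is self-adjoint and odd, and $m_x^2=d(x,\cdot)^2$. For $s>0$ put
$$Q_{x,t,s}=Q_t+s\,m_x .$$
By completeness of $M$, this operator is essentially self-adjoint on smooth sections of compact support \cite{Ch}.

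\begin{lem}\label{lem:family}
\begin{enumerate}
\item If $s_0$ is small, then no $Q_{x,1,s_0}$ has spectrum in $(-\frac14,\frac14)$.
\item For $s$ in a compact subset of $(0,\infty)$, the spectral subspaces of $Q_{x,t,s}$ for $[-1,1]$ have bounded dimension.
\item For $s$ in such a set and $f\in C_0(\R)$, the operator $f(Q_{x,t,s})$ is uniformly norm continuous in $(x,t,s)$, nearby fibres being compared by parallel transport.
\end{enumerate}
\end{lem}
\pf The anticommutator of $Q_t$ and $m_x$ is made up of the commutators of $Q_t$ with the coordinates of $\exp_x^{-1}$. These coordinates are $1$-Lipschitz, by nonpositive curvature. So their commutators with $D_j$ are bounded by $1$, and those with $V$ by $\|V\|_1$. Therefore
\begin{equation}\label{eq:coercive}
\|Q_{x,t,s}T\|^2\geq\|Q_tT\|^2+s^2\|d(x,\cdot)T\|^2-Cs\|T\|^2 ,
\end{equation}
with $C$ independent of $x$. This proves (1).

By (\ref{eq:coercive}) and the Lichnerowicz formula, the unit vectors of the subspace in (2) have bounded first Sobolev norm. Also, at least half of their mass lies in a ball of fixed radius about $x$. Rellich's lemma, which is uniform in bounded geometry, gives (2).

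Finally, $\exp_x^{-1}y$ is minus the gradient in $x$ of $\frac12d(x,y)^2$. By Hessian comparison, its covariant derivative in $x$ is at most $C\ell(x,y)$. It follows from (\ref{eq:coercive}) that the resolvents $(Q_{x,t,s}\pm i)^{-1}$ are uniformly Lipschitz in the parameters. The Stone--Weierstrass theorem gives (3). \qed

At $t=0$ the operator splits into two summands, indexed by $j=0,1$. Define a linear isometry $g_{j,x}$ from the fibre $L_{j,x}$ into the $j$-th summand of $\E_x$ as follows. Take radial parallel transport $E_x\otimes L_{j,x}\to E_y\otimes L_{j,y}$, multiply it by $\chi(r)e^{-sr^2/2}$ with $r=d(x,y)$, and normalize. For fixed $s$, the bundle map $g_j:L_j\to\E$ has bounded covariant derivatives of all orders. The image of $g_0$ is even and that of $g_1$ is odd.

\begin{lem}\label{lem:witten}
For $s$ large, uniformly in $x$, the only spectrum of $Q_{x,0,s}$ in $[-1,1]$ is $0$. The kernel is the sum of an even line and an odd line, which lie within $O(s^{-1/2})$ of the images of $g_{0,x}$ and $g_{1,x}$.
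\end{lem}
\pf This is Witten's localization \cite{Wi}. The square of each summand has the form $\nabla^*\nabla+s^2r^2+sA+O(1)$, where $A$ is bounded, and is uniformly Lipschitz near $x$. Its model on $T_xM$ is $-\Delta+s^2|v|^2+sA(x)$, acting on functions with values in ${\rm End}(E_x)$. The endomorphism $A(x)$ is the sum of the $2n$ commuting involutions $T\mapsto\hat e_i\eps T\eps\hat e_i$, for an orthonormal basis $e_i$. Their joint eigenspaces are lines, and all of them equal $-1$ on $T=1$. So the model has the simple eigenvalue $0$, with eigenvector $e^{-s|v|^2/2}\cdot1$, and its next eigenvalue is $2s$.

Cut off at $r=s^{-2/5}$, as in \cite[Ch.~11]{CFKS}. Outside this ball the potential is at least $s^{6/5}-Cs$. The errors from the cutoff and from the comparison with the model are $O(s^{4/5})$, uniformly in $x$ by bounded geometry. Hence the square of each summand has exactly one eigenvalue below $s$, counted with multiplicity. The nonzero eigenvalues of an odd operator occur in pairs $\pm\lambda$, so this eigenvalue is $0$. When $Q_{x,0,s}$ is applied to $g_{j,x}$, the terms proportional to $s$ cancel, and the result has bounded norm. This locates the kernel and determines its parity. \qed

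\noindent{\bf Proof of Theorem \ref{thm:class}.} If (1) holds, then $B_1-B_0=d\alpha$ with $\alpha\in\Omega^1_b(M)$ real, and Proposition \ref{pro:kato} gives (2). Clearly (2) implies (3).

Assume (3). Choose $s_0$ and $s_1$ as in Lemmas \ref{lem:family} and \ref{lem:witten}. Join $(t,s)=(1,s_0)$ to $(0,s_1)$ by a path with parameter $\tau\in[0,1]$, constant near its ends. We obtain a family of operators $Q$ over $M\times[0,1]$. Let $f$ be a continuous odd real function which equals $1$ on $[\frac14,\infty)$. Since $Q$ is odd,
$$e=\tfrac12\big(1+\Gamma\exp(i\pi f(Q))\big)$$
is an orthogonal projection. Let $e^0=\frac12(1-\Gamma)$. By Lemma \ref{lem:family}, $e-e^0$ is uniformly continuous, has bounded rank, and vanishes near $\tau=0$. By Lemma \ref{lem:witten}, near $\tau=1$ we have
\begin{equation}\label{eq:end}
e=e^0+\Pi_0-\Pi_1,
\end{equation}
where $\Pi_0$ and $\Pi_1$ project on an even line and an odd line close to the images of $g_0$ and $g_1$.

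We first smooth $e$. Average it over balls of a small fixed radius, using a smooth kernel and parallel transport, and take the spectral projection for the spectrum near $1$. The new projection, again denoted by $e$, is uniformly close to the old one. It still equals $e^0$ at $\tau=0$, and it still has the form (\ref{eq:end}) at $\tau=1$. By the Cauchy integral formula, $e-e^0$ and all its covariant derivatives are now bounded in trace norm.

The relative Chern form
$$\Theta=\Tr\big(e\,\nabla e\wedge\nabla e+(e-e^0)R^\E\big)$$
is therefore bounded with all its derivatives. It is closed by the usual calculation. Indeed, $\nabla e$ is off-diagonal with respect to $e$, so $\Tr(\nabla e)^3=0$. The two terms containing $\nabla^2e=[R^\E,e]$ add up to $-\Tr(\nabla e\wedge R^\E)$, which cancels the differential of the last term. Since $\Theta$ vanishes at $\tau=0$, integration over $\tau$ shows that $\Theta|_{\tau=1}$ lies in $d\Omega^1_b(M)$.

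By (\ref{eq:end}), $\Theta|_{\tau=1}$ is the difference of the curvatures of the line bundles ${\rm Im}\,\Pi_0$ and ${\rm Im}\,\Pi_1$. After normalization, $\Pi_jg_j$ is a unitary isomorphism from $L_j$ to ${\rm Im}\,\Pi_j$ with bounded covariant derivatives. The two connections therefore differ by an element of $\Omega^1_b(M)$, and the curvature of ${\rm Im}\,\Pi_j$ has class $-i[B_j]$. Hence $[B_0]=[B_1]$. \qed

Combining the theorem with Corollary \ref{cor:liouville}, we obtain the answer to the question raised in the introduction.

\begin{cor}\label{cor:main}
Let $M$ be a Hadamard manifold of bounded geometry, and let $\A_\hbar$ be the quantization of $\omega/\hbar$ for $0<\hbar<\hbar_0$. The following are equivalent:
\begin{enumerate}
\item $\omega$ has a bounded primitive;
\item $\A_\hbar$ has a quantum Liouville operator for one, or for every, value of $\hbar$;
\item all the $\A_\hbar$ are equivalent;
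\item the quantizations at two different values of $\hbar$ are $C^*$-equivalent.
\end{enumerate}
\end{cor}

\section{Some examples}

On $\R^{2n}$, the kernel of $D$ is the Fock space, and $\A_\hbar$ consists of the operators whose matrix elements between coherent states decay rapidly. By \cite{GR}, these are the Weyl quantizations of the smooth functions which are bounded with all their derivatives. So $\A_\hbar$ is $C^\infty_b(\R^{2n})$ with the convergent Moyal product of \cite{Ri}, and the Hochschild cohomology of this algebra is $H^*_b(\R^{2n})$. Stokes' theorem on large discs shows that $[\omega]\neq0$ there. Thus there is no quantum Liouville operator; the formal one is the Euler vector field, which does not preserve $C^\infty_b$. Dilations give isomorphisms between the algebras $\A_\hbar$, but no two of them are equivalent.

Let $N$ be a compact symplectic manifold which has a compatible metric of nonpositive curvature, or which is a nilmanifold with an invariant symplectic form. Examples are tori, surfaces of positive genus, compact quotients of bounded symmetric domains, and the Kodaira--Thurston manifold. Quantize the universal cover, and let $G=\pi_1(N)$. Theorem \ref{thm:derham} gives
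$$H^*_G(\A_\hbar,\A_\hbar)\cong H^*(N;{\mathbb C})$$
for every $\hbar\in(0,\hbar_0)$, and the derivative of the product has class $i[\omega]/\hbar^2$. So the full cohomology of the compact manifold is present at each value of $\hbar$, and there is never an invariant quantum Liouville operator.

The K\"ahler form of a bounded symmetric domain has a bounded primitive \cite{Gr}, so its quantizations at different values of $\hbar$ are equivalent. On a Hadamard manifold whose curvature is bounded above by a negative constant, every bounded closed 2-form has a bounded primitive \cite{Gr}. In that case $H^2(\A,\A)=0$, and all admissible forms have equivalent quantizations.

On the product of two upper half planes, with coordinates $x_j+iy_j$, consider
$$\omega_1=\frac{dy_1\wedge dy_2}{y_1y_2}\in\Omega^2_b(M).$$
It restricts to the area form of the flat plane $x_1=x_2=0$. Hence $[\omega_1]\neq0$, whereas $[\omega]=0$. Take $\kappa\geq\sup|\omega_1|$. The quantizations of $\omega/\hbar+\omega_1$ have a nonzero characteristic class, and yet they are all equivalent. Those of $\omega/\hbar+\hbar\omega_1$ are pairwise inequivalent. These two families are non-formal counterparts of the examples on $T^*{\mathbb T}^2$ in \cite{WX}.

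A third family has no formal counterpart. The forms $\omega/\hbar+e^{-1/\hbar}\omega_1$ and $\omega/\hbar$ agree to all orders in $\hbar$, but there is no value of $\hbar$ at which their quantizations are $C^*$-equivalent. The second has a quantum Liouville operator at every $\hbar$, and the first at none.

Our last example concerns compact Poisson manifolds. Identify the upper half plane with the $ax+b$ group $G$. The form $\omega=dx\wedge dy/y^2$ has the left invariant primitive $dx/y$. A right action of $G$ on a compact manifold $Y$ turns the inverse of $\omega$ into a Poisson structure on $Y$. When $Y$ is the unit tangent bundle of a hyperbolic surface, this is the structure for which a formal quantum Liouville operator was found in \cite{WX}. A different non-formal quantization of such actions is given in \cite{BG}.

Consider the bounded maps $q\mapsto a_q$ from $Y$ to $\A_\hbar$ which have jointly continuous kernels and satisfy $a_{qg}=g^{-1}\cdot a_q$. Let $A_\hbar(Y)$ be their completion in the norm $\sup_q\|a_q\|$. A function $f\in C(Y)$ defines an element $T^\hbar(f)$ of this $C^*$-algebra, whose value at $q$ is the Toeplitz operator of $g\mapsto f(qg)$. Fix a value $\hbar_1$, and use the primitives $\theta_\hbar=dx/(\hbar y)$. The equivalences $U_\hbar$ from $\A_{\hbar_1}$ to $\A_\hbar$ given by Proposition \ref{pro:kato} then commute with $G$. So the $C^*$-algebras $A_\hbar(Y)$ are all isomorphic. The maps
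$$f\longmapsto U_\hbar^*\,T^\hbar(f)\,U_\hbar$$
are contractive, preserve adjoints, and are norm continuous in $\hbar$. By (\ref{eq:toeplitz}) and the density of smooth functions, they become multiplicative as $\hbar\to0$. They form an asymptotic morphism from $C(Y)$ to the single algebra $A_{\hbar_1}(Y)$, and so define a class in E-theory, of the kind to which the final remark of \cite{WX} points.

\end{document}
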